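\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sn}{\par\smallskip\noindent}
\newcommand{\parm}{\par\medskip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\appr}{appr}
\newcommand{\bA}{\mathbf A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Approximation types and valuations]{A short proof of the correspondence between
approximation types and valuations on rational function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kuhlmann showed that every non-trivial approximation type over a valued field $K$ comes
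from an extension of the valuation to $K(x)$, and that this extension is unique if $K$ is
dense in its algebraic closure. We prove both statements without classifying either the
approximation types or the extensions. For existence we take an ultrafilter limit of
Gau{\ss} valuations. For uniqueness we compute the value of a rational function from the
zero or pole that is nearest to $x$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
This paper is about the extensions of a Krull valuation $v_0$ from a field $K$ to the
rational function field $K(x)$. Two extensions count as equal if they have the same
valuation ring, and $\cV$ stands for the set of all of them. Notation and the textbook
facts that we use are collected in Section~\ref{sectprel}.

An extension $v\in\cV$ decides, for each open or closed ultrametric ball of $K$, whether
$x$ satisfies the inequality that defines the ball. The balls for which it does form a
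nest $\appr_v(x,K)$, the {\it approximation type} of $x$ over $K$. One would like to know
which nests arise, and when the nest determines $v$. Write $\cA$ for the set of
non-trivial approximation types over $(K,v_0)$; the definition is recalled in
Section~\ref{sectat}. We give new proofs of the two main theorems of Kuhlmann's paper
\cite{Ku}.

\begin{theorem}                       \label{MT1}
Over an arbitrary valued field $(K,v_0)$, the function
\begin{equation}                      \label{map}
\cV\>\longrightarrow\>\cA\>,\qquad v\,\mapsto\,\appr_v(x,K)
\end{equation}
is surjective.
\end{theorem}

\begin{theorem}                       \label{MT2}
If $(K,v_0)$ is dense in its algebraic closure, in particular if $K$ is algebraically
closed, then each $v\in\cV$ is determined by $\appr_v(x,K)$. Hence (\ref{map}) is
bijective.
\end{theorem}

The proofs in \cite{Ku} divide the approximation types into transcendental immediate,
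algebraic immediate, value-extending and residue-extending ones. They go through
analogues of Kaplansky's theorems on pseudo Cauchy sequences \cite{Ka} and through the
theory of pure and almost pure extensions. A second existence proof, by model theoretic
compactness, is given in \cite[Section~4.2]{Ku}. It treats three cases, two of which
require a hypothesis on the value group or the residue field.

Several related descriptions are known. For algebraically closed $K$, the description of
extensions by balls is classical in the theory of valuation spectra and in model theory;
see \cite{HK,Ho}. Peruginelli and Spirito \cite{PS} use three kinds of pseudo monotone
sequences, and show that these yield all extensions exactly when the completion of $K$ is
algebraically closed. Limits of residue-transcendental extensions are studied in
\cite{APZ}. Novacoski and Silva de Souza \cite{NS} assign to a nest of closed balls the
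supremum of the associated Gau{\ss} valuations. They construct it in a universal value
group, using limit augmentations when some polynomial has no stable value.

\parm
Our proof of Theorem~\ref{MT1} combines the Gau{\ss} valuations of \cite{NS} with the
compactness idea of \cite{Ku}. Each ball, open or closed, has a Gau{\ss} valuation whose
approximation type consists of that ball and the larger ones. An ultrafilter limit of
these valuations realizes the whole nest, and no hypothesis on $K$ is needed. Ultrafilter
limits of valuation rings are a standard device; see \cite{CLT,FFL}.

For Theorem~\ref{MT2} we look at one rational function at a time. Its value has the form
$\gamma+n\,v(x-b)$; formulas of this kind are well known, cf.\
\cite[Proposition~3.2]{PS}. The usual case distinction arises because $x$ need not have a
best approximation in the field. But it always has one among the finitely many zeros and
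poles of the function, and the approximation type tells us which one to take for $b$.

Both proofs are given in full in Section~\ref{sectreal}. There we also note that density
is necessary in Theorem~\ref{MT2}, in analogy with the result of \cite{PS}. In
Section~\ref{sectpure}, on which these proofs do not depend, we recover the more detailed
forms of the two theorems in \cite{Ku}, which say what kind of extension belongs to what
kind of approximation type.

\section{Preliminaries}               \label{sectprel}
For a valued field $(L,v)$ we write $vL$ for the value group and $Lv$ for the residue
field. We put $\Gamma:=v_0K$. We fix an extension of $v_0$ to the algebraic closure
$\tilde K$, call it $v_0$ again, and put $\tilde\Gamma:=v_0\tilde K$. Products of ordered
groups are ordered lexicographically.

\subsection{Extensions of valuations}
We need three facts, all of which can be found in \cite[Sections 2.2, 3.1 and 3.2]{EP}.
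\sn
(F1) Take $b\in K$ and an element $\alpha$ of an ordered abelian group containing
$\Gamma$. Then $\sum_i c_i(x-b)^i\mapsto\min_i\,(v_0c_i+i\alpha)$ defines an extension
$v_{b,\alpha}\in\cV$, called a {\bf Gau{\ss} valuation}. In particular,
\begin{equation}                      \label{gauss}
v_{b,\alpha}(x-c)\>=\>\min\{\alpha,\,v_0(b-c)\}\qquad\mbox{for all } c\in K\>.
\end{equation}
\sn
(F2) A valuation extends to every extension field, and any two extensions of $v_0$ from
$K$ to $\tilde K$ are conjugate under an automorphism of $\tilde K|K$.
\sn
(F3) In an algebraic extension of valued fields, the quotient of the value groups is
torsion and the residue field extension is algebraic. The group $\tilde\Gamma$ is
divisible and the field $\tilde Kv_0$ is algebraically closed.

\parm
By (F2), {\it each $v\in\cV$ has an extension to $\tilde K(x)$ that agrees with $v_0$ on
$\tilde K$}: take any extension and compose it with a suitable automorphism of
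$\tilde K|K$, extended by $x\mapsto x$. Whenever we extend $v$ to $\tilde K(x)$, we do it
in this way.

The field $K$ is {\bf dense} in $\tilde K$ if for all $a\in\tilde K$ and
$\gamma\in\tilde\Gamma$ there is $c\in K$ with $v_0(a-c)>\gamma$. By (F2), this does not
depend on the extension of $v_0$ that we fixed. Taking $\gamma=v_0a$ for $a\ne0$, we see
that density implies
\begin{equation}                      \label{dense}
\Gamma\>=\>\tilde\Gamma\qquad\mbox{and}\qquad Kv_0\>=\>\tilde Kv_0\>.
\end{equation}

\subsection{Ultrametric balls}
The following notation covers open and closed balls at once. Identify
$\gamma\in\tilde\Gamma$ with $(\gamma,0)\in\tilde\Gamma\times\Z$, and let
$\gamma^+:=(\gamma,1)$ be its successor. For a value $\beta$ of any extension of $v_0\,$,
we read ``$\beta\geq\gamma^+$'' as ``$\beta>\gamma$''; this agrees with the ordering of
$\tilde\Gamma\times\Z$. A {\bf radius} is an element $\gamma$ or $\gamma^+$ with
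$\gamma\in\Gamma$. The {\bf ball} with radius $r$ and center $b\in K$ is
\[
B_r(b)\>:=\>\{c\in K\mid v_0(c-b)\geq r\}\>.
\]
It is {\bf closed} if $r\in\Gamma$ and {\bf open} otherwise. By the ultrametric triangle
law, each of its elements is a center. We regard the radius as part of the ball, so that
an inclusion of balls comprises the inequality between their radii:
\begin{equation}                      \label{incl}
B_r(b)\subseteq B_s(c)\quad\Longleftrightarrow\quad\min\{r,\,v_0(b-c)\}\>\geq\> s\>.
\end{equation}

\section{Approximation types}         \label{sectat}
A {\bf non-trivial approximation type} over $(K,v_0)$ is a possibly empty set $\bA$ of
balls that is linearly ordered by inclusion and is {\bf full}, which means that
$B\in\bA$ and $B\subseteq C$ imply $C\in\bA$. (The trivial types of \cite{Ku} contain a
ball of radius $\infty$ and will play no role.) For $v\in\cV$ we set
\begin{equation}                      \label{appr}
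\appr_v(x,K)\>:=\>\{B_r(c)\mid v(x-c)\geq r\}\>.
\end{equation}
If $v(x-c)\geq r$, then $B_r(c)=\{a\in K\mid v(x-a)\geq r\}$. So the condition in
(\ref{appr}) does not depend on the center, and $\appr_v(x,K)$ consists of the nonempty
traces on $K$ of the balls around $x$. In particular, it belongs to $\cA$. We say that
$v$ {\bf realizes} $\bA$ if $\appr_v(x,K)=\bA$.

\begin{remark}
If $\Gamma$ is discrete, then an open and a closed ball can have the same elements.
Keeping them apart, as we do, is implicit in \cite[Section~3.5]{Ku}. Existence and
uniqueness carry over to full nests of balls viewed as mere sets. For existence, apply
Theorem~\ref{MT1} to the collection of all balls whose underlying set lies in the given
nest. For uniqueness, note that when $\Gamma$ is divisible, $r$ is determined by the set
$\{\gamma\in\Gamma\mid\gamma\geq r\}$ of values of nonzero differences in $B_r(b)$.
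\end{remark}

\section{Realization of approximation types}      \label{sectreal}

\subsection{Proof of Theorem~\ref{MT1}}           \label{sectpf1}
By (\ref{gauss}), the empty type is realized by $v_{0,\alpha}$ for any $\alpha<\Gamma$,
such as $\alpha=(-1,0)\in\Z\times\Gamma$.

Take a nonempty $\bA\in\cA$. Write each $B\in\bA$ as $B_r(b)$ and set $v_B:=v_{b,r}\,$.
Comparing (\ref{gauss}) with (\ref{incl}), we find that for every ball $C$,
\begin{equation}                      \label{vB}
C\in\appr_{v_B}(x,K)\quad\Longleftrightarrow\quad B\subseteq C\>.
\end{equation}
The sets $\{B\in\bA\mid B\subseteq C\}$ with $C\in\bA$ are nonempty and form a chain, so
some ultrafilter $\cU$ on $\bA$ contains all of them. Let ``for almost all $B$'' mean
``for all $B$ in some member of $\cU$'', and put
\[
\cO\>:=\>\{f\in K(x)\mid v_Bf\geq0\mbox{ for almost all }B\}\>.
\]
This is a ring because $\cU$ is a filter. It contains $f$ or $f^{-1}$ for each $f\ne0$
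because $\cU$ is an ultrafilter. Its intersection with $K$ is the valuation ring of
$v_0\,$. Thus $\cO$ is the valuation ring of some $v\in\cV$.

For $f,g\in K(x)^\times$ we have $vf\geq vg$ if and only if $v_Bf\geq v_Bg$ for almost
all $B$. By negation, the same is true for strict inequalities. Applying this to $f=x-c$
and $g\in K^\times$ and using (\ref{vB}), we obtain
\[
C\in\appr_v(x,K)\quad\Longleftrightarrow\quad B\subseteq C\mbox{ for almost all }B\>.
\]
If $C\in\bA$, then the right hand side holds by the choice of $\cU$. Conversely, it
implies $C\in\bA$ since $\bA$ is full. Hence $v$ realizes $\bA$. \qed

\subsection{Proof of Theorem~\ref{MT2}}           \label{sectpf2}
Take $v,w\in\cV$ with the same approximation type, and extend them to $\tilde K(x)$.
Given $a\in\tilde K$ and a radius $r$, density provides $c\in K$ with $v_0(a-c)\geq r$.
Then each of the conditions $v(x-a)\geq r$ and $w(x-a)\geq r$ says that $B_r(c)$ belongs
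to the common approximation type. Since $\Gamma=\tilde\Gamma$, it follows that for all
$a\in\tilde K$ and $\gamma\in\tilde\Gamma$,
\begin{equation}                      \label{sign}
v(x-a)-\gamma\quad\mbox{and}\quad w(x-a)-\gamma\quad\mbox{have the same sign}
\end{equation}
(positive, zero or negative).

Let $u$ stand for either $v$ or $w$. For distinct $a,b\in\tilde K$, the triangle law gives
\[
u(x-b)>u(x-a)\quad\Longleftrightarrow\quad u(x-b)>v_0(a-b)\>,
\]
and if these inequalities hold, then $u(x-a)=v_0(a-b)$. By (\ref{sign}), the truth of the
right hand side does not depend on $u$. So $v$ and $w$ agree on which of two elements of
$\tilde K$ is nearer to $x$.

Now take $f\in K(x)\setminus K$ and write $f=d\prod_{i=1}^m(x-a_i)^{e_i}$ with
$d\in K^\times$, $a_i\in\tilde K$ and $e_i\in\Z$. By what we just showed, we can choose
$b$ among the $a_i$ so that $u(x-b)=\max_i u(x-a_i)$ for both $u$, and the set
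$I:=\{i\mid u(x-a_i)<u(x-b)\}$ is the same for both. Therefore,
\[
uf\>=\>\gamma+n\,u(x-b)\>,\quad\mbox{where}\quad
\gamma:=v_0d+\sum_{i\in I}e_i\,v_0(a_i-b)\>,\quad n:=\sum_{i\notin I}e_i
\]
do not depend on $u$. If $n=0$, then $vf=wf$. Otherwise $uf=n\,(u(x-b)+\gamma/n)$ with
$\gamma/n\in\tilde\Gamma$, and (\ref{sign}) shows that $vf$ and $wf$ have the same sign.
Hence $v$ and $w$ have the same valuation ring in $K(x)$. So (\ref{map}) is injective,
and it is surjective by Theorem~\ref{MT1}. \qed

\begin{remark}
If $K$ is not dense in $\tilde K$, then (\ref{map}) is not injective. Indeed, take
$a\in\tilde K$ and $\gamma\in\tilde\Gamma$ with $v_0(a-c)\leq\gamma$ for all $c\in K$.
The Gau{\ss} valuations $v_{a,\gamma}$ and $v_{a,\gamma^+}$ of $\tilde K(x)$ both give
$x-c$ the value $v_0(a-c)$, so their restrictions to $K(x)$ have the same approximation
type. These restrictions are distinct: by (\ref{gauss}), applied over $\tilde K$ to the
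linear factors, the value of the minimal polynomial of $a$ is torsion modulo $\Gamma$ for
the first but not for the second.
\end{remark}

\section{Pure and almost pure extensions}         \label{sectpure}
We now derive the additional information contained in
\cite[Theorems 4.1, 5.3, 5.7 and 5.8]{Ku}. An extension $v\in\cV$ is {\bf immediate} if
$vK(x)=\Gamma$ and $K(x)v=Kv_0\,$. It is {\bf value-transcendental} if $vK(x)/\Gamma$ is
not torsion, and {\bf residue-transcendental} if $K(x)v|Kv_0$ is not algebraic. By
Abhyankar's inequality, no extension has two of these properties. We use one more
textbook fact \cite[Section~2.2]{EP}, in which $v\in\cV$, $b\in K$ and $\alpha=v(x-b)$.
\sn
(F4) If $\alpha$ is not torsion modulo $\Gamma$, then $v=v_{b,\alpha}\,$, with value group
$\Gamma\oplus\Z\alpha$ and residue field $Kv_0\,$. If $\alpha=-v_0d$ with $d\in K$, then
$v=v_{b,\alpha}$ if and only if the residue $t$ of $d(x-b)$ is transcendental over
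$Kv_0\,$; in that case the value group is $\Gamma$ and the residue field is $Kv_0(t)$.
\sn
We call $\alpha$ {\bf admissible} if it lies in $\Gamma$ or is not torsion modulo $\Gamma$.

\parm
For $\bA\in\cA$, the radii of the closed balls in $\bA$ form an initial segment
$\supp\bA$ of $\Gamma$. We write $\bigcap\bA$ for the intersection of the balls in $\bA$,
which is $K$ if $\bA$ is empty. The type $\bA$ is {\bf immediate} if
$\bigcap\bA=\emptyset$. It is {\bf residue-extending} if it has a smallest ball and this
ball is closed. In all other cases it is {\bf value-extending}.

\subsection{Approximation types that are not immediate}
Let us say that a value $\alpha$ {\bf fits} $\bA$ if the radii of the balls in $\bA$ are
exactly the radii $r$ with $\alpha\geq r$. For residue-extending $\bA$ this means
$\alpha=\max\supp\bA$. For value-extending $\bA$ it means
$\supp\bA<\alpha<\Gamma\setminus\supp\bA$.

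\begin{lemma}                         \label{nonimm}
Take $v\in\cV$, $\bA\in\cA$ and $b\in K$.
\sn
1) We have $b\in\bigcap\appr_v(x,K)$ if and only if $v(x-b)=\max_{c\in K}v(x-c)$.
\sn
2) Assume that $b\in\bigcap\bA$. Then $v$ realizes $\bA$ if and only if $v(x-b)$ equals
$\max_{c\in K}v(x-c)$ and fits $\bA$. In particular, $v_{b,\alpha}$ realizes $\bA$
whenever $\alpha$ fits $\bA$.
\sn
3) If $\bA$ is not immediate, then some admissible $\alpha$ fits $\bA$.
\end{lemma}
\begin{proof}
1): If $v(x-b)$ is maximal, then $b$ lies in every nonempty set of the form
$\{a\in K\mid v(x-a)\geq r\}$. If $v(x-c)>v(x-b)$, then $\gamma:=v(x-b)=v_0(b-c)$ lies in
$\Gamma$, and $B_{\gamma^+}(c)$ is a ball in $\appr_v(x,K)$ that misses $b$.
\sn
2): This follows from part 1) and (\ref{gauss}), since a type whose balls all contain $b$
is determined by their radii.
\sn
3): If $\bA$ is empty, take $\alpha<\Gamma$. Otherwise take $b\in\bigcap\bA$ and the
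valuation $v$ constructed in Section~\ref{sectpf1}. By part 2), $\alpha:=v(x-b)$ fits
$\bA$. Suppose that $n\alpha=\gamma\in\Gamma$ with $n\geq1$. Then $n\,v_B(x-b)=\gamma$
for almost all $B$. As $v_B$ takes its values in $\Gamma\times\Z$, we get
$\gamma\in n\Gamma$, whence $\alpha\in\Gamma$.
\end{proof}

\subsection{Immediate approximation types}
An immediate type $\bA$ is {\bf transcendental} if for each $f\in K[x]$ the function
$c\mapsto v_0f(c)$ is constant on some ball of $\bA$, and {\bf algebraic} otherwise. For
$B=B_r(b)$ put $\tilde B:=\{a\in\tilde K\mid v_0(a-b)\geq r\}$. A {\bf limit} of $\bA$ is
an element of $\bigcap_{B\in\bA}\tilde B$. No limit lies in $K$.

\begin{proposition}                   \label{imm}
Take an immediate type $\bA\in\cA$.
\sn
1) The type $\bA$ is transcendental if and only if it has no limit. In this case it has
exactly one realization in $\cV$, and this is immediate.
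\sn
2) If $\bA$ is algebraic, then it has a value-transcendental realization. This is the only
realization if $\supp\bA=\Gamma$. If $\supp\bA\ne\Gamma$, then there is also a
residue-transcendental one.
\end{proposition}
\begin{proof}
Take any $v\in\cV$ that realizes $\bA$, and extend it to $\tilde K(x)$.
\sn
1): Assume that $\bA$ has no limit, and take $f\in K(x)^\times$. Choose $B\in\bA$ such
that $\tilde B$ contains no zero or pole of $f$, and take any $c\in B$. Each zero or pole
$a$ satisfies $v(x-c)>v_0(c-a)$, so $(x-a)/(c-a)$ has residue $1$. Hence $f/f(c)$ has
residue $1$, and $vf=v_0f(c)$ for all $c\in B$. This shows that $\bA$ is transcendental,
that $v$ is immediate, and that $v$ is determined by $\bA$.

Now assume that $\bA$ has a limit, with minimal polynomial $p$ over $K$. Take any
$B\in\bA$ so small that all roots of $p$ in $\tilde B$ are limits. Pick $c\in B$, then
$B'\in\bA$ with $c\notin B'$, and then $c'\in B'\subseteq B$. A root $a$ of $p$ satisfies
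$v_0(c'-a)>v_0(c-a)$ if $a\in\tilde B$, because then $a\in\tilde{B'}$. It satisfies
$v_0(c'-a)=v_0(c-a)$ if $a\notin\tilde B$. Thus $v_0p(c')>v_0p(c)$, and $\bA$ is
algebraic.
\sn
2): Take a limit $a$. Take $\alpha>\tilde\Gamma$ or, if possible,
$\alpha\in\Gamma\setminus\supp\bA$, and restrict $v_{a,\alpha}$ from $\tilde K(x)$ to
$K(x)$. By (\ref{gauss}), the approximation type of the restriction contains $\bA$. It
equals $\bA$, since by fullness any further ball would lie in $\bigcap\bA=\emptyset$. By
(F4) over $\tilde K$ and (F3) for $\tilde K(x)|K(x)$, the restriction is
value-transcendental for the first choice of $\alpha$ and residue-transcendental for the
second.

If $\supp\bA=\Gamma$, then all radii occur in $\bA$, as $\bA$ has no smallest ball. So
$\beta:=v(x-a)$ is larger than $\Gamma$, and hence than $\tilde\Gamma$. By (F4),
$v=v_{a,\beta}$ on $\tilde K(x)$. The condition $\beta>\tilde\Gamma$ determines the
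ordering of $\tilde\Gamma\oplus\Z\beta$, so $v$ is unique.
\end{proof}

Lemma~\ref{nonimm}, Proposition~\ref{imm} and (F4) together give
\cite[Theorem~4.1]{Ku}, the detailed form of Theorem~\ref{MT1}.

\subsection{The detailed form of Theorem~\ref{MT2}}
An extension $v\in\cV$ is {\bf pure} if its type is transcendental immediate, or if
$v=v_{b,\alpha}$ with $b\in K$ and $\alpha$ admissible. It is {\bf almost pure} if it is
pure or its type is algebraic immediate with support $\Gamma$. By (F4), these are the
notions used in \cite{Ku}.

\begin{theorem}                       \label{detail}
1) If $K$ is dense in $\tilde K$, then every $v\in\cV$ is almost pure. If $K=\tilde K$,
then every $v\in\cV$ is pure.
\sn
2) Over any $(K,v_0)$, an almost pure extension $v$ with type $\bA$ satisfies exactly one
of the following:
\sn
a) $\bA$ is transcendental immediate, and $v$ is immediate;
\sn
b) $\bA$ is algebraic immediate with support $\Gamma$, and $v$ is value-transcendental;
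\sn
c) $\bA$ is value-extending, $v$ is value-transcendental, and $v=v_{b,\alpha}$ for all
$b\in\bigcap\bA$, where $\alpha$ fits $\bA$ and is not torsion modulo $\Gamma$;
\sn
d) $\bA$ is residue-extending, $v$ is residue-transcendental, and $v=v_{b,\alpha}$ for
all $b\in\bigcap\bA$, where $\alpha=\max\supp\bA$.
\sn
No other almost pure extension realizes $\bA$, provided that in case c) the group
$\Gamma$ is divisible.
\sn
3) If $\Gamma$ is divisible, then (\ref{map}) maps the almost pure extensions bijectively
onto the types of the four kinds listed in part 2). The pure extensions correspond to the
kinds a), c) and d).
\end{theorem}
\begin{proof}
1): Let $\bA$ be the type of $v$. If it is transcendental immediate, then $v$ is pure by
definition. If it is algebraic immediate, then it has a limit $a$, so $K\ne\tilde K$.
Moreover $\supp\bA=\Gamma$, since for $\gamma\in\Gamma\setminus\supp\bA$, any $c\in K$
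with $v_0(a-c)>\gamma$ would lie in $\bigcap\bA$.

In the remaining case take $b\in\bigcap\bA$ and put $\alpha:=v(x-b)$. If
$\alpha\notin\Gamma$, then by (\ref{dense}) it is not torsion modulo $\Gamma$. If
$\alpha=-v_0d$ with $d\in K$, then the residue of $d(x-b)$ is not the residue of any
$e\in K$, as $v(x-b-e/d)>\alpha$ would contradict part 1) of Lemma~\ref{nonimm}. So by
(\ref{dense}) it is transcendental over $Kv_0\,$. In both cases, (F4) shows that $v$ is
pure.
\sn
2): If $v=v_{b,\alpha}$ with $b\in K$, then by (\ref{gauss}) and Lemma~\ref{nonimm} we
have $b\in\bigcap\bA$, and $\alpha$ fits $\bA$. Hence an immediate $\bA$ must be
transcendental or have support $\Gamma$, and Proposition~\ref{imm} yields all assertions
about it.

If $\bA$ is not immediate, then $v=v_{b,\alpha}$ with $b\in K$ and $\alpha$ admissible.
Any $b'\in\bigcap\bA$ satisfies $v(x-b')=\alpha$ by Lemma~\ref{nonimm}, and if
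$\alpha=-v_0d$, then the residues of $d(x-b')$ and $d(x-b)$ differ by an element of
$Kv_0\,$. So (F4) gives $v=v_{b',\alpha}\,$, and c) or d) holds. In case d), $\bA$
determines $\alpha$. In case c) with $\Gamma$ divisible, $\bA$ determines the sign of
$\gamma+n\alpha=n(\alpha+\gamma/n)$ for all $\gamma\in\Gamma$ and $n\ne0$, and thus the
ordering of $\Gamma\oplus\Z\alpha$. This proves uniqueness.
\sn
3): Injectivity follows from part 2), and surjectivity from Lemma~\ref{nonimm} and
Proposition~\ref{imm}.
\end{proof}

\begin{remark}
In case b), the extension is value-transcendental although its type is not
value-extending. This agrees with part 1$'$) of \cite[Theorem~5.7]{Ku}. Where that theorem
carries over the equivalence of these two properties from pure to almost pure extensions,
case b) has to be excepted.
\end{remark}

\end{document}
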